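\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Convex bodies at strong coupling]{Bareket's inequality for convex bodies at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among convex bodies of given volume, the ball is conjectured to maximize the lowest eigenvalue of the Laplacian with an attractive Robin condition. We prove this in every dimension $n\geq3$ once the coupling exceeds a threshold that depends only on the dimension and the volume. No regularity of the boundary is assumed, and the loss of energy is bounded from below by the isoperimetric deficit. The conjecture is thereby reduced to a compact range of couplings and shapes, where it remains open.
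\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 3$, be a bounded Lipschitz domain and let $\alpha>0$. We study the ground state energy
\begin{equation}\label{eq:lambda}
\lambda(\Omega,\alpha)=\inf_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\,dx-\alpha\int_{\partial\Omega}u^2\,dS}{\int_\Omega u^2\,dx}
\end{equation}
of the Laplacian with the boundary condition $\partial_\nu u=\alpha u$, where $\nu$ is the outward normal. Since $\lambda(t\Omega,\alpha)=t^{-2}\lambda(\Omega,t\alpha)$, the strong coupling limit $\alpha\to+\infty$ is a semi-classical limit. Throughout, $B_R$ is the ball of radius $R$ centered at the origin, $B=B_1$ and $N=n-1$.

In 1977, Bareket \cite{Ba} conjectured that the disk maximizes $\lambda$ among planar domains of given area. The corresponding inequality in $\R^n$ is
\begin{equation}\label{eq:conj}
\lambda(\Omega,\alpha)\leq\lambda(B_R,\alpha)\qquad\text{if }|\Omega|=|B_R|.
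\end{equation}
Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} showed that spherical shells violate \eqref{eq:conj} when $\alpha$ is large. For convex domains the inequality is expected to hold for every $\alpha$; see \cite{AFK,BFNT,GKP} for the history of the problem. It is known for convex domains if the perimeter is prescribed instead of the volume, which is a weaker statement. With prescribed volume, the available results concern small coupling, or domains close to the ball at fixed coupling, or one fixed smooth domain as $\alpha\to+\infty$. We review them in Section~\ref{sec:smooth}. To our knowledge, \eqref{eq:conj} had not been proved for the whole class of convex bodies at any large value of $\alpha R$. This is the regime in which it fails without convexity.

Our starting point is the description of edge states used by Fournais, Helffer and Kachmar \cite{FHK} for a discontinuous magnetic field, which builds on Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR}. There a bound state is the product of a one-dimensional normal profile and a tangential amplitude. The amplitude sees the curvature of the edge as a potential, and it is controlled by exponential weights obeying an eikonal inequality. The same picture holds for the Robin Laplacian in a smooth domain \cite{HKR,PP2}. In these works the geometry is fixed, and the error terms depend on the curvature and its derivatives.

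We carry out the reduction in the opposite direction, from spectral information to geometry, and in a form that applies to all convex bodies at once. The normal reduction becomes an exact identity in which the curvature is a measure. The exponential weights become trial states that test the curvature at a prescribed point.

Informally, our main result (Theorem~\ref{thm:main} below) says that every convex $\Omega$ with $|\Omega|=|B|$ satisfies
\begin{equation}\label{eq:informal}
\lambda(B,\alpha)-\lambda(\Omega,\alpha)\gtrsim\alpha\,\min\{\delta,1\},\qquad\delta=\frac{|\partial\Omega|}{|\partial B|}-1,
\end{equation}
as soon as $\alpha$ exceeds a constant depending only on $n$.

Here are the heuristics behind \eqref{eq:informal}. At strong coupling the effective operator is $-\alpha^2-\Delta_{\partial\Omega}-\alpha H$, where $H$ is the sum of the principal curvatures. If $\Omega$ competes with the ball, this suggests that $H\leq N+o(1)$, and at fixed volume that forces $\Omega$ to be close to a ball. Write its boundary as $|x|=1+v$, so that $H\approx N-Nv-\Delta v$. With a constant amplitude, the energy differs from that of the ball by $\mathcal O(\alpha\delta)$, with no evident sign. With the amplitude $\sqrt{1+\varepsilon v}$, one gains in addition
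\[
\alpha\varepsilon\int_{\S^{N}}\big(|\nabla v|^2-Nv^2\big)\approx 2\alpha\varepsilon\,\delta\,|\partial B|,
\]
at a kinetic cost $\mathcal O(\varepsilon^2\delta)$. The gain dominates when $1\ll\varepsilon\ll\alpha$. The main work is to bound every error by a multiple of $\delta$. This is necessary because $\delta$ may be smaller than any power of $1/\alpha$, while $H$ need not be a function.

\subsection*{Organisation}
Section~\ref{sec:smooth} reviews earlier results and introduces the radial model. The main theorem is stated in Section~\ref{sec:convex}. In Section~\ref{sec:red} we use exponential weights to reduce the problem to a neighborhood of the ball. Section~\ref{sec:par} contains estimates on inner parallel bodies, and Section~\ref{sec:amp} contains the normal reduction and the choice of the amplitude. The proofs are completed in Section~\ref{sec:proof}.

\section{Smooth domains and the ball}\label{sec:smooth}

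\subsection{Asymptotics at strong coupling}
The closest earlier result is the following. It is quoted for comparison and is not used in our proofs.

\begin{theorem}[Pankrashkin--Popoff \cite{PP1}]\label{thm:PP}
If $\Omega$ is bounded and smooth, then
\[
\lambda(\Omega,\alpha)=-\alpha^2-\alpha\max_{\partial\Omega}H+o(\alpha)\qquad(\alpha\to+\infty).
\]
If moreover $\Omega$ is star-shaped and $|\Omega|=|B_R|$, then $\max H\geq N/R$, with equality only for balls.
\end{theorem}

This gives \eqref{eq:conj} for $\alpha\geq\alpha_0(\Omega)$. The argument provides no bound on $\alpha_0(\Omega)$ when $\Omega$ approaches a ball or develops an edge. At corners even the leading term changes \cite{LP}.

\subsection{Isoperimetric inequalities}
Among domains of given perimeter, the ball is the maximizer for every $\alpha$ in the plane \cite{AFK}, and among convex sets in every dimension \cite{BFNT}. Cito and La Manna \cite{CL} gave a quantitative version of the second result. Since $R\mapsto\lambda(B_R,\alpha)$ is increasing, these bounds are weaker than \eqref{eq:conj}.

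With prescribed volume, Ferone, Nitsch and Trombetti \cite{FNT} proved that the ball is a local maximizer for each fixed coupling. Small coupling was treated in the plane in \cite{FK}, and recently in all dimensions by Gavitone, Krej\v{c}i\v{r}\'ik and Paoli \cite{GKP}.

\subsection{The radial model}
We write $\lambda(B,\alpha)=-k^2$ with $k>0$, and we denote by $U(|x|)$ the positive ground state of the ball, normalized as follows:
\begin{equation}\label{eq:U}
U''+\frac NrU'=k^2U,\qquad U(1)=1,\qquad U'(1)=\alpha.
\end{equation}
With $r=1-t$, we introduce
\begin{equation}\label{eq:EW}
E(r)=U'(r)^2+k^2U(r)^2,\qquad W(t)=U(r)U'(r).
\end{equation}
By \eqref{eq:U},
\begin{equation}\label{eq:EWid}
E(r)=-W'(t)+\frac Nr\,W(t),\qquad W(0)=\alpha=\int_0^1E(r)\,r^N\,dr .
\end{equation}
The following facts are proved in Section~\ref{sec:app}.

\begin{lemma}\label{lem:U}
The function $E$ is increasing, and for $0\leq t\leq1$,
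\[
0\leq U'\leq kU,\qquad U(1-t)^2\leq e^{-\alpha t},\qquad k^2\leq\alpha^2+n\alpha .
\]
Moreover $k^2=\alpha^2+N\alpha+\mathcal O(1)$ as $\alpha\to+\infty$, and $E(1)-E(0)=\mathcal O(\alpha^2)$ as $\alpha\to0$.
\end{lemma}

\section{Convex bodies}\label{sec:convex}

\subsection{The main result}
A convex body is here a bounded, open, non-empty convex set. Given such a set $\Omega$, we define its volume radius $R$ and its isoperimetric deficit $\delta$ by
\[
|\Omega|=|B_R|,\qquad \delta(\Omega)=\frac{|\partial\Omega|}{|\partial B_R|}-1 .
\]
Thus $\delta\geq0$, with equality only for balls.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there exist $a_n,c_n>0$ such that, for every convex body $\Omega\subset\R^n$ and every $\alpha\geq a_n/R$,
\[
\lambda(\Omega,\alpha)\leq\lambda(B_R,\alpha)-c_n\,\frac\alpha R\,\min\{\delta(\Omega),1\}.
\]
In particular, for $\alpha R\geq a_n$ the ball is the unique maximizer of $\lambda(\cdot,\alpha)$ among convex bodies of volume $|B_R|$.
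\end{theorem}

\begin{remark}
The power of $\alpha$ is optimal, by Theorem~\ref{thm:PP}. So is the power of $\delta$. Indeed, for the ellipsoid with semi-axes $e^s,e^{-s},1,\dots,1$, the deficit is of order $s^2$, while the eigenvalue is a smooth even function of $s$.
\end{remark}

\begin{corollary}\label{cor:range}
There exists $a_n'>0$ such that \eqref{eq:conj} holds for every convex body, unless
\[
a_n'<\alpha R<a_n\qquad\text{and}\qquad\delta(\Omega)\leq\alpha R/n .
\]
\end{corollary}

Up to translations and dilations, the remaining pairs $(\Omega,\alpha)$ lie in a compact family. We do not prove \eqref{eq:conj} for them. The small coupling part of the corollary is not claimed as new (compare \cite{FK,GKP}). We include its short proof for completeness.

\subsection{Two intermediate statements}
From now on $|\Omega|=|B|$, which is no restriction by scaling. The letters $c,C$ and the constants in $\mathcal O(\cdot)$ depend only on $n$. We translate $\Omega$ so that its barycenter is the origin, and we denote by $\eta(\Omega)$ the smallest $\eta\geq0$ such that
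\[
B_{1-\eta}\subset\Omega\subset B_{1+\eta}.
\]
Theorem~\ref{thm:main} will follow from the next two propositions.

\begin{proposition}\label{prop:far}
Let $\alpha_j\to+\infty$ and let $\Omega_j$ be convex bodies with $|\Omega_j|=|B|$ and
\begin{equation}\label{eq:hyp}
\lambda(\Omega_j,\alpha_j)\geq-\alpha_j^2-\big(N+o(1)\big)\alpha_j .
\end{equation}
Then $\eta(\Omega_j)\to0$.
\end{proposition}

\begin{proposition}\label{prop:near}
There exist $\eta_0,\alpha_0,c>0$, depending only on $n$, such that for every convex body with $|\Omega|=|B|$ and $0<\eta(\Omega)\leq\eta_0$, and every $\alpha\geq\alpha_0$,
\[
\lambda(B,\alpha)-\lambda(\Omega,\alpha)\geq c\,\alpha\,\min\Big\{\alpha,\frac1{\eta(\Omega)}\Big\}\,\delta(\Omega).
\]
\end{proposition}

\subsection{Tools from convexity}
We denote by $\langle f\rangle$ the mean value of $f$ over $\S^N$, and by $h_K$ the support function of a convex body $K$. We use the following classical results, for which we refer to \cite{Sch}.
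\begin{enumerate}[(C1)]
\item The quantities $|K|^{1/n}$ and $|\partial K|^{1/N}$ are increasing under inclusion and superadditive under Minkowski addition. The surface measure on $\partial K$ is weakly continuous under Hausdorff convergence.
\item Urysohn's inequality: $\langle h_K\rangle\geq(|K|/|B|)^{1/n}$, with equality only for balls.
\item At almost every $\theta\in\S^N$, the function $h_K$ has a second order Taylor expansion. The eigenvalues $\rho_1,\dots,\rho_N$ of $\nabla^2h_K+h_K\,\mathrm{Id}$ are then non-negative. Their product is the density of the absolutely continuous part of the surface area measure $S_K$. Moreover $n|K|=\int_{\S^N} h_K\,dS_K$.
\item The inradius of a convex body is at least $c$ times its minimal width. A bounded sequence of compact convex sets has a subsequence converging in the Hausdorff sense.
\end{enumerate}

\section{Reduction to a neighborhood of the ball}\label{sec:red}

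\subsection{Exponential weights}
The next lemma converts a solution of the eikonal equation into a bound on the energy. For linear $\varphi$ it gives the inequality $\lambda\leq-\alpha^2$, which was obtained with this trial state in \cite{GS}.

\begin{lemma}\label{lem:exp}
Let $\varphi:\R^n\to\R$ be convex with $|\nabla\varphi|=1$ almost everywhere. Suppose that $\Delta\varphi\geq\kappa\geq0$ in the sense of distributions on an open set $O$. Then
\[
-\lambda(\Omega,\alpha)\geq\alpha^2+\alpha\kappa\,\mathbb P(O),\qquad
\mathbb P(O):=\frac{\int_{\Omega\cap O}e^{2\alpha\varphi}\,dx}{\int_\Omega e^{2\alpha\varphi}\,dx}.
\]
\end{lemma}

\begin{proof}
Let $u=e^{\alpha\varphi}$ and let $\varphi_s$ be a mollification of $\varphi$. Since $|\nabla\varphi_s|\leq1$,
\[
\int_{\partial\Omega}u^2\geq\int_{\partial\Omega}u^2\,\nabla\varphi_s\cdot\nu
=\int_\Omega u^2\big(2\alpha\nabla\varphi\cdot\nabla\varphi_s+\Delta\varphi_s\big).
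\]
We have $\Delta\varphi_s\geq0$ everywhere and $\liminf_{s\to0}\Delta\varphi_s\geq\kappa$ on $O$. By Fatou's lemma,
\[
\int_{\partial\Omega}u^2\geq2\alpha\int_\Omega u^2+\kappa\int_{\Omega\cap O}u^2.
\]
We conclude by \eqref{eq:lambda}, as $|\nabla u|=\alpha u$.
\end{proof}

\subsection{Compactness}
\begin{lemma}\label{lem:diam}
Under the assumptions of Proposition~\ref{prop:far}, the diameters of the $\Omega_j$ are bounded.
\end{lemma}

\begin{proof}
We take $j$ large and omit it from the notation. A convex body with inradius $r_{\rm in}$ satisfies
\begin{equation}\label{eq:inr}
|\Omega|\leq r_{\rm in}|\partial\Omega|,\qquad |\Omega|\geq c\,r_{\rm in}^N\diam\Omega .
\end{equation}
The first inequality follows by integrating the areas of the level sets of the distance to the boundary. The second follows by considering a cone over an inscribed ball. The trial state $u=1$ and \eqref{eq:hyp} give $|\partial\Omega|/|\Omega|\leq2\alpha$. Hence
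\begin{equation}\label{eq:poly}
\diam\Omega\leq C\alpha^N .
\end{equation}

Let $w=1/(8n)$. By (C4) and \eqref{eq:inr}, it suffices to show that the minimal width of $\Omega$ is at least $2w$ for large $j$. Suppose that this fails along a subsequence. After a rigid motion, $\Omega\subset\{|x_n|<w\}$, and the closure $K'$ of the projection of $\Omega$ on $\{x_n=0\}$ contains the origin.

The set $K'$ has a point at distance at least $3w$ from the origin, since otherwise $\Omega\subset B_{4w}$. By continuity there is $s\in[0,1]$ such that $L=sK'$ satisfies $\max_{K'}\dist(\cdot,L)=3w$. With $x=(x',x_n)$, set
\[
\varphi_0(x')=\dist(x',L),\qquad\varphi(x)=\dist(x,L)=\big(\varphi_0(x')^2+x_n^2\big)^{1/2}.
\]
The function $\varphi$ is convex, and $|\nabla\varphi|=1$ outside the null set $L$. We have $\varphi<4w$ on $\Omega$.

On $\{\varphi_0>0\}$ the function $\varphi_0$ is convex and locally $C^{1,1}$, with $|\nabla\varphi_0|=1$. There,
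\[
\varphi\Delta\varphi+1=\tfrac12\Delta(\varphi^2)=\varphi_0\Delta\varphi_0+2\geq2 .
\]
Thus $\Delta\varphi\geq1/(4w)=2n$ on $O=\{\varphi_0>0,\ \varphi<4w\}$.

On $\Omega\setminus O$ we have $\varphi\leq w$. On the other hand, $\varphi(x_*)\geq3w$ at some $x_*\in\overline\Omega$. The image of $\Omega$ under the homothety of center $x_*$ and ratio $w/\diam\Omega$ is contained in $\Omega\cap\{\varphi\geq2w\}$. Therefore, by \eqref{eq:poly},
\[
1-\mathbb P(O)\leq\Big(\frac{\diam\Omega}{w}\Big)^ne^{-2\alpha w}\longrightarrow0 .
\]
Lemma~\ref{lem:exp} and \eqref{eq:hyp} now give $2n\leq N$, a contradiction.
\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Proposition~\ref{prop:far}]
By Lemma~\ref{lem:diam} and (C4), every subsequence has a further subsequence along which $\overline{\Omega_j}$ converges to a compact convex set $K$. It has volume $|B|$ and barycenter $0$. It is enough to show that $K$ is a ball.

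Fix $\theta_0$ as in (C3), and fix $\tau>0$. As $h_K$ is differentiable at $\theta_0$, there is exactly one $x_0\in K$ with $x_0\cdot\theta_0=h_K(\theta_0)$. Choose a continuous function $\tilde h$ on $\S^N$, smooth near $\theta_0$, such that $\tilde h>h_K$ on $\S^N\setminus\{\theta_0\}$ and, at $\theta_0$,
\[
\tilde h=h_K,\qquad\nabla\tilde h=\nabla h_K,\qquad\nabla^2\tilde h=\nabla^2h_K+\tau\,\mathrm{Id}.
\]
Define
\[
\varphi(x)=\max_{\theta\in\S^N}\big(x\cdot\theta-\tilde h(\theta)\big).
\]
This function is convex, and its gradient is a unit vector wherever it exists. On $K$ we have $\varphi\leq0$, with equality only at $x_0$.

For $x=x_0$, the maximum is attained only at $\theta_0$, and the Hessian in $\theta$ there has eigenvalues $-(\rho_i+\tau)$. By the implicit function theorem, the maximizer $\theta(x)$ is smooth near $x_0$, and $\nabla\varphi(x)=\theta(x)$. Differentiating the equation for the critical point gives
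\[
\Delta\varphi(x_0)=\sum_{i=1}^N\frac1{\rho_i+\tau}.
\]

Let $0<\kappa<\Delta\varphi(x_0)$, and let $O$ be a neighborhood of $x_0$ on which $\Delta\varphi\geq\kappa$. There is $\gamma>0$ such that $\varphi\leq-2\gamma$ on $\Omega_j\setminus O$ for large $j$. There is also a closed ball in the interior of $K$ on which $\varphi\geq-\gamma$, and this ball is contained in $\Omega_j$ for large $j$. Hence $\mathbb P(O)\to1$, and Lemma~\ref{lem:exp} with \eqref{eq:hyp} yields $\kappa\leq N$.

Letting $\kappa\to\Delta\varphi(x_0)$ and then $\tau\to0$, we find that all the $\rho_i$ are positive and that $\sum\rho_i^{-1}\leq N$. By the inequality between the arithmetic and geometric means, $\rho_1\cdots\rho_N\geq1$ almost everywhere. Since $h_K\geq0$, (C3) and (C2) give
\[
n|K|=\int_{\S^N} h_K\,dS_K\geq|\partial B|\,\langle h_K\rangle\geq|\partial B|=n|K|.
\]
Equality thus holds in Urysohn's inequality, and $K$ is a ball.
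\end{proof}

\section{Inner parallel bodies}\label{sec:par}

Let $d(x)=\dist(x,\partial\Omega)$ for $x\in\Omega$. This function is concave, and $d\leq1$ because $|\Omega|=|B|$. We set $\nu=-\nabla d$, which extends the outward normal. For $0\leq t\leq1$ and $r=1-t$, let
\[
\Omega_t=\{d>t\},\qquad p(t)=\frac{|\partial\Omega_t|}{|\partial B|},\qquad
z(t)=p(t)-r^N,\qquad m(t)=\frac{|B_r|-|\Omega_t|}{|\partial B|}.
\]
Then $z(0)=\delta$. By the coarea formula, $m(t)=\int_0^tz$, and $m(1)=0$.

\subsection{General bounds}
When $\Omega_t$ is not empty, $\Omega_t+tB\subset\Omega$. By (C1), this implies $|\Omega_t|\leq|B_r|$ and
\[
p(t)^{1/N}\leq r+(1+\delta)^{1/N}-1.
\]
For $a\geq0$, the function $r\mapsto(r+a)^N-r^N$ is non-decreasing. Hence
\begin{equation}\label{eq:zm}
z(t)\leq\delta,\qquad0\leq m(t)\leq\delta\qquad(0\leq t\leq1).
\end{equation}
The concavity of $d$ gives $(1-s)\Omega_{t_1}+s\Omega_{t_2}\subset\Omega_{(1-s)t_1+st_2}$. By (C1) again, $p^{1/N}$ is concave on $[0,r_{\rm in})$.

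\subsection{Bodies close to the ball}
Assume that $\eta=\eta(\Omega)$ is small, and define
\begin{equation}\label{eq:psi}
\psi(x)=|x|+d(x)-1 .
\end{equation}
Then $|\psi|\leq\eta$ in $\Omega$. For $0\leq t\leq\frac12$ we have $B_{r-\eta}\subset\Omega_t\subset B_{r+\eta}$. Thus
\[
\partial\Omega_t=\{r(1+v_t(\theta))\,\theta:\ \theta\in\S^N\}
\]
with $v_t$ Lipschitz, and $\psi=rv_t$ on $\partial\Omega_t$.

Let $\vartheta$ be the angle between $\nu$ and $\hat x=x/|x|$. By convexity, $|x|\cos\vartheta\geq r-\eta$ on $\partial\Omega_t$. Since $\tan\vartheta=|\nabla v_t|/(1+v_t)$, we obtain
\begin{equation}\label{eq:small}
|v_t|+|\nabla v_t|^2\leq C\eta .
\end{equation}
We put $D(t)=\langle v_t^2+|\nabla v_t|^2\rangle$. The next lemma applies Fuglede's computation \cite{Fu} to all the bodies $\Omega_t$ at once. One has to keep track of their barycenters, which move with $t$.

\begin{lemma}\label{lem:par}
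There exist $\eta_1>0$ and $t_0\in(0,\frac12)$, depending only on $n$, such that the following holds if $\eta\leq\eta_1$. For $0\leq t\leq\frac12$,
\begin{gather}
D(t)+|\langle v_t\rangle|+|z(t)|\leq C\delta,\label{eq:upper}\\
r^N\big\langle|\nabla v_t|^2-Nv_t^2\big\rangle=2z(t)+\frac{2N}r\,m(t)+\mathcal O(\eta\delta).\label{eq:ident}
\end{gather}
For $0\leq t\leq t_0$, we have $z(t)\geq c\delta$.
\end{lemma}

\begin{proof}
We write $v=v_t$. The area element of $\partial\Omega_t$ is
\begin{equation}\label{eq:area}
dS=r^N(1+v)^{N-1}\sqrt{(1+v)^2+|\nabla v|^2}\,d\theta .
\end{equation}
By \eqref{eq:small} and Taylor's formula,
\begin{align*}
z&=r^N\Big\langle Nv+\frac{N(N-1)}2v^2+\frac12|\nabla v|^2\Big\rangle+\mathcal O(\eta D),\\
-m&=r^n\Big\langle v+\frac N2v^2\Big\rangle+\mathcal O(\eta D).
\end{align*}
Consequently,
\begin{equation}\label{eq:pre}
r^N\big\langle|\nabla v|^2-Nv^2\big\rangle=2z+\frac{2N}rm+\mathcal O(\eta D),\qquad|\langle v\rangle|\leq C(m+D).
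\end{equation}

Let $b(t)=|\partial B|^{-1}\int_{\Omega_t}x\,dx$, so that $b(0)=0$. Polar coordinates, the coarea formula and \eqref{eq:area} give
\begin{equation}\label{eq:b}
\begin{aligned}
b&=r^{n+1}\langle v\theta\rangle+\mathcal O(D),\\
b'&=-\frac1{|\partial B|}\int_{\partial\Omega_t}x\,dS=-nr^n\langle v\theta\rangle+\mathcal O(D)\quad\text{for a.e. }t.
\end{aligned}
\end{equation}

Spherical harmonics of degree at least two have eigenvalue at least $2n$, and $2n>N$. Hence
\[
\big\langle|\nabla v|^2-Nv^2\big\rangle\geq cD-C\big(\langle v\rangle^2+|\langle v\theta\rangle|^2\big).
\]
Both $|\langle v\rangle|$ and $|\langle v\theta\rangle|$ are at most $C\eta$. By \eqref{eq:pre} and \eqref{eq:b}, the last bracket is therefore at most $C\eta(m+|b|+D)$. For $\eta$ small, \eqref{eq:pre} and \eqref{eq:zm} then give
\[
D\leq C(\delta+|b|).
\]
Returning to \eqref{eq:b}, we get $|b'|\leq C(\delta+|b|)$. By Gronwall's lemma, $|b|\leq C\delta$ on $[0,\frac12]$. Thus $D\leq C\delta$, and \eqref{eq:upper} and \eqref{eq:ident} follow from \eqref{eq:pre} and \eqref{eq:zm}.

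Finally, the function $\pi(t)=p(t)^{1/N}-r$ is concave on $[0,\frac12]$. On this interval $p(t)$ lies between two positive constants, so $z(t)$ equals $\pi(t)$ times a factor lying between two positive constants. Hence $\pi(0)\geq c\delta$ and $\pi(\frac12)\geq-C\delta$. By concavity,
\[
\pi(t)\geq(1-2t)c\delta-2tC\delta\geq\frac c2\,\delta\qquad(0\leq t\leq t_0)
\]
for a suitable $t_0$. This proves the last assertion.
\end{proof}

\section{Normal reduction and tangential amplitude}\label{sec:amp}

Inside integrals over $\Omega$, we write $r$ for $1-d(x)$. Functions of $t$ or $r$ are evaluated at $t=d(x)$.

\subsection{The effective quadratic form}
We introduce
\[
\mathcal Q(u)=\int_\Omega\big(|\nabla u|^2+k^2u^2\big)\,dx-\alpha\int_{\partial\Omega}u^2\,dS ,
\]
so that, for every $u\neq0$,
\begin{equation}\label{eq:minmax}
\lambda(\Omega,\alpha)-\lambda(B,\alpha)\leq\mathcal Q(u)/\|u\|_{L^2(\Omega)}^2 .
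\end{equation}
For a Lipschitz function $\omega$ on $\overline\Omega$, we also set
\[
\mathcal M(\omega)=\int_\Omega\nabla\omega\cdot\nabla d\,dx+\int_{\partial\Omega}\omega\,dS,\qquad
\mathcal E(\omega)=\mathcal M(\omega)-\int_\Omega\frac Nr\,\omega\,dx .
\]
We use $\mathcal E$ only when $\omega/r$ is bounded. The functional $\mathcal M$ represents the measure $-\Delta d$, that is, the curvature of the level sets of $d$. The functional $\mathcal E$ compares this curvature with that of the spheres $\partial B_r$.

Trial states depending only on $d$ go back to Payne and Weinberger \cite{PW}, and they are used in \cite{FK,AFK,BFNT}. We multiply them by a tangential amplitude.

\begin{lemma}\label{lem:red}
Let $G$ be a positive Lipschitz function on $\overline\Omega$, and let $u=U(r)\sqrt G$. Then
\[
\mathcal Q(u)=\int_\Omega U(r)^2\,\frac{|\nabla G|^2}{4G}\,dx-\mathcal E(WG).
\]
\end{lemma}

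\begin{proof}
Using $|\nabla d|=1$ and \eqref{eq:EWid}, we have almost everywhere
\begin{align*}
|\nabla u|^2+k^2u^2&=U^2\frac{|\nabla G|^2}{4G}+EG-W\,\nabla G\cdot\nabla d\\
&=U^2\frac{|\nabla G|^2}{4G}-\nabla(WG)\cdot\nabla d+\frac NrWG .
\end{align*}
On $\partial\Omega$ we have $\alpha u^2=WG$. It remains to integrate.
\end{proof}

\subsection{A Minkowski inequality for the curvature measure}
On a smooth closed hypersurface, $\int H\,X\cdot\nu=\int\dv_TX$, where
\[
\dv_TX=\dv X-\nu\cdot(DX)\nu
\]
is the tangential divergence. We need the following consequence, without any smoothness assumption.

\begin{lemma}\label{lem:mink}
Let $X$ be a Lipschitz vector field and $\omega$ a Lipschitz function on $\overline\Omega$, with $|X|\leq\omega$. Then
\[
\mathcal M(\omega)\geq\int_\Omega\dv_TX\,dx .
\]
\end{lemma}

\begin{proof}
Suppose first that $\omega$ has compact support in $\Omega$. Near this support, let $d_s$ be a mollification of $d$ and put $\nu_s=-\nabla d_s$. Then $|\nu_s|\leq1$. Since $d$ is concave, $\dv\nu_s\geq0$. As $D\nu_s$ is symmetric, $(D\nu_s)\nu_s=\frac12\nabla|\nu_s|^2$. Integrating by parts,
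\begin{align*}
\int_\Omega\nabla\omega\cdot\nabla d_s=\int_\Omega\omega\dv\nu_s
&\geq\int_\Omega(X\cdot\nu_s)\dv\nu_s\\
&=-\int_\Omega\nu_s\cdot(DX)\nu_s+\frac12\int_\Omega|\nu_s|^2\dv X .
\end{align*}
We let $s\to0$. Since $\nu_s\to\nu$ almost everywhere and $\int_\Omega\dv X=0$, the claim follows in this case.

In general, we apply the first case to $\zeta_s(d)\omega$ and $\zeta_s(d)X$, where
\[
\zeta_s(t)=\min\{(t/s-1)_+,1\}.
\]
Functions of $d$ commute with $\dv_T$, so the right-hand side converges to $\int_\Omega\dv_TX$. The left-hand side is
\[
\int_\Omega\zeta_s(d)\,\nabla\omega\cdot\nabla d+\frac1s\int_s^{2s}\!\!\int_{\partial\Omega_t}\omega\,dS\,dt,
\]
which converges to $\mathcal M(\omega)$ by (C1).
\end{proof}

\subsection{Choice of the amplitude}
\begin{proof}[Proof of Proposition~\ref{prop:near}]
We assume that $\eta\leq\eta_1$ and that $\alpha$ is large. Let $\chi$ be the continuous function equal to $1$ on $[0,t_0/2]$, equal to $0$ on $[t_0,1]$, and affine in between. With $\psi$ as in \eqref{eq:psi}, and with $\varepsilon>0$ such that $\varepsilon\eta\leq\frac12$, we take
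\[
G=1+\varepsilon\chi(d)\psi,\qquad u=U(r)\sqrt G .
\]
Thus $\frac12\leq G\leq\frac32$. We decompose
\[
WG=\omega_1+\omega_2,\qquad\omega_1=W\chi\,(1+\varepsilon\psi),\qquad\omega_2=W(1-\chi),
\]
and estimate separately the three terms produced by Lemma~\ref{lem:red}.

\smallskip
\emph{Step 1. The boundary layer.} We apply Lemma~\ref{lem:mink} to $\omega_1\geq0$ and $X=\omega_1\hat x$. This field is Lipschitz because $\omega_1$ vanishes near the origin. We have
\[
\dv_T\hat x=\frac{N-\sin^2\vartheta}{|x|},\qquad\nabla\psi=\hat x-\nu .
\]
The tangential part of $\nabla\psi$ is therefore that of $\hat x$, and it has length $\sin\vartheta$. By the coarea formula,
\[
\mathcal E(\omega_1)\geq|\partial B|\int_0^{t_0}W(t)\chi(t)J(t)\,dt,
\]
where
\[
J(t)=\frac1{|\partial B|}\int_{\partial\Omega_t}\bigg[(1+\varepsilon\psi)\Big(\frac N{|x|}-\frac Nr-\frac{\sin^2\vartheta}{|x|}\Big)+\varepsilon\sin^2\vartheta\bigg]dS .
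\]
On $\partial\Omega_t$, with $v=v_t$, \eqref{eq:small} and \eqref{eq:area} give
\begin{gather*}
\psi=rv,\qquad\frac N{|x|}-\frac Nr=-\frac Nr\,\frac v{1+v},\qquad\sin^2\vartheta=|\nabla v|^2\big(1+\mathcal O(\eta)\big),\\
dS=r^N\big(1+\mathcal O(|v|+|\nabla v|^2)\big)\,d\theta .
\end{gather*}
Collecting the terms with and without $\varepsilon$, we find
\[
J=-Nr^{N-1}\langle v\rangle+\mathcal O(D)+\varepsilon r^N\big\langle|\nabla v|^2-Nv^2\big\rangle+\mathcal O(\varepsilon\eta D).
\]
We now use Lemma~\ref{lem:par}, together with $m\geq0$ and $\varepsilon\eta\leq\frac12$. For $t\leq t_0$ this gives
\[
J(t)\geq2\varepsilon z(t)-C\delta\geq(c\varepsilon-C)\,\delta .
\]
Moreover $\int_0^1W\,dt\leq\frac12$, while for large $\alpha$, by Lemma~\ref{lem:U},
\[
\int_0^{t_0/2}W\,dt=\frac12\big(1-U(1-t_0/2)^2\big)\geq\frac14.
\]
We conclude that
\begin{equation}\label{eq:s1}
\mathcal E(\omega_1)\geq(c\varepsilon-C)\,\delta .
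\end{equation}

\smallskip
\emph{Step 2. The interior.} The function $\omega_2$ depends only on $t=d(x)$ and vanishes at $t=0$. Hence
\[
\mathcal E(\omega_2)=|\partial B|\int_0^1\Big(\omega_2'-\frac Nr\omega_2\Big)\,p(t)\,dt .
\]
If $p$ is replaced by $r^N$, the integral becomes $\int_0^1(r^N\omega_2)'\,dt=0$. So we may replace $p$ by $z$. By \eqref{eq:EWid},
\[
\mathcal E(\omega_2)=-|\partial B|\int_{t_0/2}^1\big((1-\chi)E+\chi'W\big)\,z\,dt .
\]
We have $z\leq\delta$ everywhere, by \eqref{eq:zm}, and $|z|\leq C\delta$ on the support of $\chi'$, by \eqref{eq:upper}. Lemma~\ref{lem:U} gives $0\leq E,W\leq C\alpha^2e^{-\alpha t}$. Therefore
\begin{equation}\label{eq:s2}
\mathcal E(\omega_2)\geq-C\alpha^2e^{-\alpha t_0/2}\,\delta\geq-C\delta .
\end{equation}

\smallskip
\emph{Step 3. The kinetic energy of the amplitude.} We have
\[
\nabla G=\varepsilon\chi'\psi\nabla d+\varepsilon\chi\,(\hat x-\nu),\qquad|\hat x-\nu|^2=2(1-\cos\vartheta)\leq C|\nabla v_t|^2 ,
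\]
and $\nabla G$ vanishes for $d>t_0$. By \eqref{eq:upper} and Lemma~\ref{lem:U},
\begin{equation}\label{eq:s3}
\int_\Omega U^2\frac{|\nabla G|^2}{4G}\,dx\leq C\varepsilon^2\int_0^{t_0}e^{-\alpha t}D(t)\,dt\leq C\,\frac{\varepsilon^2}\alpha\,\delta .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Lemma~\ref{lem:red} and \eqref{eq:s1}--\eqref{eq:s3} give constants $c_1,C_1>0$, depending only on $n$, such that
\[
\mathcal Q(u)\leq-\Big(c_1\varepsilon-C_1-C_1\frac{\varepsilon^2}\alpha\Big)\delta .
\]
We choose
\[
\varepsilon=\min\Big\{\frac{c_1\alpha}{4C_1},\frac1{2\eta}\Big\}.
\]
If $\alpha_0$ is large and $\eta_0$ is small, then $C_1\leq c_1\varepsilon/4$. Hence $\mathcal Q(u)\leq-c_1\varepsilon\delta/2$. On the other hand, $p(t)\leq p(0)\leq(1+\eta)^N$, so that
\[
\|u\|_{L^2(\Omega)}^2\leq C\int_0^1e^{-\alpha t}\,dt\leq\frac C\alpha .
\]
By \eqref{eq:minmax}, $\lambda(\Omega,\alpha)-\lambda(B,\alpha)\leq-c\,\alpha\varepsilon\delta$, which is the claim.
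\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may take $R=1$. If the theorem were false, there would exist $\alpha_j\geq j$ and convex bodies $\Omega_j$ of volume $|B|$ such that
\begin{equation}\label{eq:neg}
\lambda(B,\alpha_j)-\lambda(\Omega_j,\alpha_j)<\frac{\alpha_j}j\,\min\{\delta(\Omega_j),1\}.
\end{equation}
No $\Omega_j$ is a ball, since both sides would then vanish. By Lemma~\ref{lem:U},
\[
\lambda(B,\alpha_j)=-\alpha_j^2-N\alpha_j+\mathcal O(1),
\]
so \eqref{eq:neg} implies \eqref{eq:hyp}. Proposition~\ref{prop:far} shows that $\eta(\Omega_j)\to0$. For large $j$, Proposition~\ref{prop:near} then bounds the left-hand side of \eqref{eq:neg} from below by $c\,\alpha_j\delta(\Omega_j)$. This contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Again let $R=1$. The trial state $u=1$ gives
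\[
-\lambda(\Omega,\alpha)\geq n\alpha(1+\delta).
\]
Since $k^2\leq\alpha^2+n\alpha$, inequality \eqref{eq:conj} holds whenever $\delta>\alpha/n$.

For small $\alpha$ we take $u=U(1-d)$. By \eqref{eq:EWid}, \eqref{eq:zm}, Lemma~\ref{lem:U} and the identity $\int_0^1z\,dt=0$,
\begin{align*}
\frac{\mathcal Q(u)}{|\partial B|}&=\int_0^1E(r)\,p(t)\,dt-\alpha(1+\delta)\\
&=\int_0^1\big(E(r)-E(0)\big)z(t)\,dt-\alpha\delta\leq(C\alpha^2-\alpha)\,\delta .
\end{align*}
This is non-positive for $\alpha\leq a_n'$, if $a_n'$ is small enough. The case $\alpha\geq a_n$ is Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and open problems}

We have proved Bareket's inequality for all convex bodies at strong coupling, with a threshold independent of the shape. The same statement can be read on the Dirichlet-to-Neumann operator of $-\Delta+k^2$. Its lowest eigenvalue is the value of $\alpha$ for which $\lambda(\Omega,\alpha)=-k^2$. For large $kR$, the ball is therefore its unique maximizer among convex bodies of given volume.

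The range left in Corollary~\ref{cor:range} is open. Our argument needs an amplitude with $1\ll\varepsilon\ll\alpha R$, so it does not reach couplings of order $1/R$. The constant $a_n$ is also not explicit, because Proposition~\ref{prop:far} is proved by compactness.

In view of Theorem~\ref{thm:PP}, it is natural to ask whether convexity can be replaced by star-shapedness in Theorem~\ref{thm:main}. The magnetic counterpart, with the normal profiles of \cite{FHK,BHR} in place of $U$, also seems worth studying. There the phase of the trial state has to be matched across the cut locus, a difficulty that is absent here.

\section{Appendix: The radial profile}\label{sec:app}

We prove Lemma~\ref{lem:U}. Up to a positive factor,
\[
U(r)=\big\langle e^{kr\theta_1}\big\rangle=\sum_{j\geq0}\gamma_jr^{2j},\qquad\gamma_0=1,\qquad2(j+1)(2j+n)\gamma_{j+1}=k^2\gamma_j .
\]
The first expression gives $U'\leq kU$. The second shows that $U$ and $U'$ are non-negative and increasing, and hence so is $E$.

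Let $q=U'/U$. The recurrence gives
\[
\frac{q(r)}r=k^2\,\frac{\sum_j(2j+n)^{-1}\gamma_jr^{2j}}{\sum_j\gamma_jr^{2j}} .
\]
This quotient is decreasing in $r$, because the sequence $(2j+n)^{-1}$ is decreasing. Since $q(1)=\alpha$, we get $q(r)\geq\alpha r$ on $[0,1]$ and $q'(1)\leq\alpha$. The first inequality yields
\[
U(1-t)^2\leq e^{-\alpha(2t-t^2)}\leq e^{-\alpha t}.
\]
The second, inserted in the Riccati equation $q'+q^2+Nq/r=k^2$ at $r=1$, yields $k^2\leq\alpha^2+n\alpha$.

In terms of modified Bessel functions, $\alpha=kI_{n/2}(k)/I_{n/2-1}(k)$. Their expansion at infinity gives $\alpha=k-N/2+\mathcal O(1/k)$, and therefore $k^2=\alpha^2+N\alpha+\mathcal O(1)$ as $\alpha\to+\infty$.

As $\alpha\to0$, we have $k^2=\mathcal O(\alpha)$. The series then gives $U=1+\mathcal O(k^2)$ and $U'=\mathcal O(k^2)$ on $[0,1]$. Hence $E(1)-E(0)=\mathcal O(k^4)=\mathcal O(\alpha^2)$. \qed

\end{document}
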